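\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\gS}{\Sigma}
\newcommand{\gs}{\sigma}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Proj}{{\rm Proj}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\begin{center}
{\LARGE\bf Riemann-Roch for Tensor Powers\\[1ex] with Integral Coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

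\section*{Introduction}

Let $f:X\ra Y$ be a projective local complete intersection morphism, and let $l\ge 1$. From the action of the symmetric group $\gS_l$ on the $l$-th tensor power of a vector bundle, K\"ock \cite{Ko} constructs operations
\[\tau^l:K_q(X)\ra K_q(\gS_l,X),\quad q\ge 0.\]
His main result (Theorem D, or Theorem 4.2, in \cite{Ko}) is the formula
\[\tau^l(f_*x)=f_*\bigl(\lambda_{-1}(T_f^\vee\cdot\cH)^{-1}\cdot\tau^l(x)\bigr),\]
where $T_f^\vee$ is the cotangential element and $\cH$ is the standard representation of rank $l-1$. It is proved in a quotient of $K_q(C_l,Y)[l^{-1}]$, where $C_l\subseteq\gS_l$ is generated by an $l$-cycle. For $q\ge1$ and non-smooth $f$, it depends on a further hypothesis, such as a conjecture on shuffle products. Like the Adams-Riemann-Roch theorem, it says nothing about $l$-torsion.

In this paper, we replace the inversion of $l$ by the multiplication with one explicit integer, which for smooth $f$ is best possible. We work with the whole group $\gS_l$ and with all $q\ge0$. The schemes may be singular, and $l$ need not be invertible on them.

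Write $f$ as a regular closed immersion $i:X\ra P$ followed by a smooth projective morphism $g:P\ra Y$ of relative dimension $e$. Let $d\le e$ be the rank of $T_f^\vee$, and let $m\ge\dim X$. If $f$ is smooth, we take $P=X$, so that $e=d$. We put
\[c_l:=l^e\prod_{p\mid l}p^{\lfloor m/(p-1)\rfloor},\]
the product being taken over primes. Furthermore, let
\[u^l(h):=\frac{lh}{(1+h)^l-1}\qquad{\rm and}\qquad\prod_a u^l(h_a)=\sum_{j\ge0}u^l_j,\]
where $u_j^l$ is homogeneous of degree $j$. We view $u^l_j$ as a rational polynomial in the elementary symmetric functions $\gamma^1,\gamma^2,\ldots$ of the $h_a$. Such polynomials are evaluated at $z\in K_0(X)$ by substituting $\gamma^i(z-{\rm rank}\,z)$. After inverting $l$, the element $l^{-d}\sum_ju_j^l(T_f^\vee)$ is the inverse of the Bott element $\theta^l(T_f^\vee)$. The polynomial $c_l\,l^{-d}\sum_{j\le m}u_j^l$ has integer coefficients (Lemma 3.1), and we denote its value at $T_f^\vee$ by
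\[\vartheta_l\in K_0(X).\]
Finally, let $J$ be the ideal of those virtual representations of $\gS_l$ whose character vanishes on the $l$-cycles.

\medskip
{\bf Theorem A} (Riemann-Roch formula for tensor powers). The following diagram commutes for all $l\ge1$ and $q\ge0$:
\[\begin{array}{ccc}
K_q(X)&\stackrel{\vartheta_l\cdot\tau^l}{\longrightarrow}&K_q(\gS_l,X)/JK_q(\gS_l,X)\\[1ex]
{\scriptstyle f_*}\downarrow\phantom{\scriptstyle f_*}&&\phantom{\scriptstyle f_*}\downarrow{\scriptstyle f_*}\\[1ex]
K_q(Y)&\stackrel{c_l\cdot\tau^l}{\longrightarrow}&K_q(\gS_l,Y)/JK_q(\gS_l,Y).
\end{array}\]

Inverting $l$ and restricting to $C_l$ gives back K\"ock's formula (Remark 4.2). Theorem A will be deduced from the corresponding statement for the Adams operation $\psi^l$.

\medskip
{\bf Theorem B} (Integral Adams-Riemann-Roch formula). For all $l\ge1$, $q\ge0$ and $x\in K_q(X)$, we have
\[c_l\cdot\psi^l(f_*x)=f_*(\vartheta_l\cdot\psi^l(x))\quad{\rm in}\quad K_q(Y).\]

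At the price of a larger constant, the quotient by $J$ can be dropped as well. For a partition $\mu$ of $l$, let $z_\mu$ be the order of the centralizer of a permutation of type $\mu$. Let $\varepsilon_\mu$ be the virtual representation whose character is $z_\mu$ on these permutations and $0$ on all others.

\medskip
{\bf Theorem C} (Formulas without quotient). Let $x\in K_q(X)$.\\
(a) If $q\ge1$, then $lc_l\cdot\tau^l(f_*x)=f_*(l\vartheta_l\cdot\tau^l(x))$ in $K_q(\gS_l,Y)$.\\
(b) If $q=0$ and $n$ is a common multiple of the numbers $n_\mu:=z_\mu\prod_ic_{\mu_i}$, then
\[n\cdot\tau^l(f_*x)=\sum_{\mu}\frac n{n_\mu}\,\varepsilon_\mu\prod_if_*(\vartheta_{\mu_i}\cdot\psi^{\mu_i}(x))\quad{\rm in}\quad K_0(\gS_l,Y).\]

{\bf Theorem D} (Optimality).\\
(a) If $e\ge1$, then $c_l$ is the least common denominator of the coefficients of the polynomial $l^{-e}\sum_{j\le m}u^l_j(\gamma^1,\ldots,\gamma^e,0,\ldots)$.\\
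(b) Let $e=0$ or $e=m$, and let $p$ be a prime divisor of $l$. There is a smooth projective morphism $f:X\ra Y$ of relative dimension $e$ between smooth varieties over a field, with $\dim X=m$, which has the following property. If Theorem A or Theorem B holds for $f$ and $q=0$ with an integer $c'$ in place of $c_l$ and any multiplier in place of $\vartheta_l$, then $v_p(c')\ge v_p(c_l)$.

\medskip
For finite \'etale $f$, Theorem B says that $\prod_{p\mid l}p^{\lfloor m/(p-1)\rfloor}$ annihilates $\psi^lf_*-f_*\psi^l$. An integral formula for arbitrary \'etale morphisms was expected in the introduction of \cite{Ko}, by analogy with \cite{FM}. We also prove the formula of \cite{Ko} for closed immersions for all $q$, without the shuffle conjecture (Proposition 1.5). One question remains open: for non-smooth $f$, we do not know whether $e$ can be replaced by the smaller number $d$ in the prime exponents of $c_l$ (negative exponents being read as $0$). We do not claim that the constants in Theorem C are optimal.

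Section 1 expresses $\tau^l$ in terms of Schur operations, and reduces Theorems A and C to Theorem B. The main case of Theorem B is that of a prime $l=p$ and a smooth morphism. As in Nori's proof of the Hirzebruch-Riemann-Roch theorem \cite{No} and in \cite{Ko}, we let a cyclic permutation $\gs$ act on the $p$-fold fibred product. In section 2, we filter the external tensor power of a bundle in such a way that $\gs$ acts on the $j$-th graded piece by $\zeta^j$, where $\zeta$ is a primitive $p$-th root of unity. The $\zeta^j$-eigenvectors in the $j$-th step turn out to form a flat sheaf, even in residue characteristic $p$. In section 3, we study the generating series of the direct images of these sheaves. It is a Hilbert series, so a dimension count bounds its denominator, and evaluating it at $\zeta$ gives the formula. Sections 4 and 5 complete the proofs.

Cyclic powers were used to prove integrality theorems by Atiyah \cite{At}; for Adams operations built from them, see also \cite{BMTW}. The idea of exploiting the dimension of a free quotient is familiar from Rost's degree formula (see \cite{Me}). The denominators $p^{\lfloor m/(p-1)\rfloor}$ also occur in Pappas' integral Grothendieck-Riemann-Roch theorem in characteristic $0$ \cite{Pa}, and in Haution's integrality theorem for the Chern character \cite{Hau}, which in characteristic $p$ covers codimensions less than $p(p-1)$. Both results concern Chow groups. The closest earlier result in $K$-theory that we know of is due to R\"ossler \cite{Ro}. He blows up the diagonal of $X\times_YX$ to refine the case $l=2$ for the determinant of cohomology, with uniform control of the torsion.

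\medskip
{\bf Notations}. All schemes are noetherian of finite dimension and, as in \cite{FL}, carry an ample invertible sheaf. (In \cite{Ko}, only the resolution property is assumed.) The category of vector bundles on $X$ is denoted by $\cP(X)$, and the $\gamma$-filtration by $F_\gamma^jK_0(X)$. By Theorem B in \cite{HKT}, $\oplus_{q\ge0}K_q(X)$ is a $\lambda$-ring in which products of elements of positive degree vanish. So every symmetric function acts on it. We write $\lambda^i$, $\psi^i$ and $s_\nu$ for the elementary symmetric functions, the power sums and the Schur functions. A {\em polynomial functor} is a strict polynomial functor over $\ZZ$ which is homogeneous of positive degree; its character is denoted by $\ch$.

\section*{\S 1 Tensor Power Operations on Higher $K$-Groups}

For an exact category $\cN$, let $\cB^q\cN$ be the exact category of bounded acyclic binary multicomplexes of dimension $q$ in non-negative degrees, so that $\cB^0\cN=\cN$. By Grayson's theorem, $K_q(\cN)$ is naturally a quotient of $K_0(\cB^q\cN)$ (see \cite{Gr} and section 1 in \cite{HKT}). By a {\em representative} we mean a bounded chain complex $\cE$ in $\cB^q\cN$ in non-negative degrees. Its class is $[\cE]:=\sum(-1)^a[\cE_a]\in K_q(\cN)$.

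Besides $\cP(V)$, we will use the category $\cF(V)$ of $Y$-flat coherent sheaves on a projective $Y$-scheme $v:V\ra Y$. The functor $Rv_*$ induces a map $v_*:K_q(\cF(V))\ra K_q(Y)$ (compare Remark 2.4(a) in \cite{Ko}). Push-forwards are computed termwise on representatives whose terms have no higher direct images. The {\em support} of a representative is the support of its homology in the chain direction.

Let $F$ be a functor of finite degree from $\cP(P)$ to $\cP(V)$ or $\cF(V)$ with $F(0)=0$. We call $F$ {\em local} if $V$ is covered by open sets $V_U$, indexed by the affine open sets $U\subseteq P$, such that $E\mapsto F(E)|_{V_U}$ factors through $\cP(U)$. We define $F(\cE)$ by the Dold-Puppe construction: pass to simplicial objects in all $q+1$ directions, apply $F$, and normalize. The result is bounded, in terms of $\cE$ and the degree of $F$ only (sections 2 to 4 in \cite{HKT}).

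\medskip
{\bf Lemma 1.1}. Let $\cE$ be a representative in $\cP(P)$.\\
(a) If $F$ is local, then $F(\cE)$ is a representative. Its support does not meet $V_U$ if $U$ is disjoint from the support of $\cE$. The class $[F(\cE)]$ is additive in short exact sequences of local functors.\\
(b) If $F$ is a polynomial functor, then $[F(\cE)]=(\ch F)([\cE])$.

{\bf Proof}. (a) Fix the indices in all directions but one. A bounded exact complex of vector bundles on $U$ is contractible, and the Dold-Puppe construction preserves homotopies. Normalizing in the remaining directions amounts to taking a direct summand. This proves the first two assertions. The third holds because normalization is exact.

(b) The character identifies the Grothendieck group of polynomial functors of a given degree with the group of symmetric functions of that degree (section 8 in \cite{HKT}). So we may assume that $F$ is a tensor product of exterior powers. If $\cE$ is concentrated in chain degree $0$, the assertion follows from the definition of $\lambda^i$ in \cite{HKT} and, for $q\ge1$, from the vanishing of products (section 5 there). The general case follows from Dold's theorem \cite{Do}: the Euler characteristic of $F(\cE)$ is the value, at that of $\cE$, of the unique polynomial extension of $M\mapsto[F(M)]$ to the split Grothendieck group.

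\medskip
For $\cN=\cP(V)$ or $\cF(V)$, let $\Phi_m\subseteq K_q(\cN)$ be the subgroup generated by the representatives whose support has dimension at most $m$. Thus $\Phi_m=0$ for $m<0$.

\medskip
{\bf Lemma 1.2}. (a) We have $F^j_\gamma K_0(V)\cdot\Phi_m\subseteq\Phi_{m-j}$.\\
(b) The subgroup $\Phi_m\subseteq K_q(P)$ is stable under every homogeneous symmetric function of positive degree.\\
(c) If $i:X\ra P$ is a regular closed immersion, then $i_*K_q(X)\subseteq\Phi_{\dim X}$.

{\bf Proof}. (a) Let $Z\subseteq V$ be closed. By Theorem V.3.9 in \cite{FL}, each element of $F^j_\gamma K_0(V)$ is the class of a bounded complex of vector bundles whose support meets $Z$ in codimension at least $j$. Tensor this complex with a representative supported on $Z$.

(b) Every element of $\Phi_m$ is the class of a single representative as in the definition. Now apply Lemma 1.1.

(c) For $M\in\cB^q\cP(X)$, the terms of $i_*M$ have finite homological dimension. Hence $i_*M$ has a finite resolution by acyclic binary multicomplexes of vector bundles (section 2 in \cite{Ha}). After an even shift in each binary direction, which does not change the class, this is a representative supported on $X$.

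\medskip
The ring $K_0(\gS_l,\Spec\,\ZZ)$ acts on all groups $K_q(\gS_l,X)$. It is the character ring of $\gS_l$. Indeed, the kernel of the character map is generated by the classes of $\FF_p[\gS_l]$-modules. These are integral combinations of reductions $S/pS$ of Specht lattices (section 12 in \cite{Ja}), and $[S/pS]=0$. Let $S^\nu$ denote the class of the irreducible character attached to the partition $\nu$. The ideal $J$ is annihilated by $\varepsilon_{(l)}=\lambda_{-1}(\cH)$.

\medskip
{\bf Proposition 1.3}. For all $q\ge0$ and $x\in K_q(X)$, we have
\[\tau^l(x)=\sum_\nu S^\nu\cdot s_\nu(x)\quad{\rm in}\quad K_q(\gS_l,X),\]
where $\nu$ runs through the partitions of $l$.

{\bf Proof}. In \cite{Ko}, $\tau^l$ is defined by Grayson's construction for abstract power operations. By sections 1 to 3 in \cite{KZ}, such an operation is given on $\cB^q$ by the Dold-Puppe construction, provided the latter preserves quasi-isomorphisms. For tensor powers, this condition can be checked on affine open sets after forgetting the group action, exactly as for exterior powers in \cite{KZ}. So $\tau^l[M]=[M^{\otimes l}]$ for $M\in\cB^q\cP(X)$.

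The functor $\Sym^l(E\otimes E')$ has a natural filtration with quotients $L_\nu(E)\otimes L_\nu(E')$, where $L_\nu$ is the Schur functor with character $s_\nu$ (Theorem III.1.4 in \cite{ABW}). Take $E'=\ZZ^l$ and pass to the weight space $(1,\ldots,1)$. This gives a natural $\gS_l$-stable filtration of $E^{\otimes l}$ whose quotients are the tensor products of $L_\nu(E)$ with lattices of class $S^\nu$. By Lemma 1.1, the formula holds for $x=[M]$. It then holds for all $x$, since both sides are polynomial maps.

\medskip
{\bf Corollary 1.4}. Let $x\in K_0(X)$ and $y\in K_q(X)$.\\
(a) We have $\tau^l(y)\equiv\psi^l(y)$ modulo $JK_q(\gS_l,X)$.\\
(b) If $q\ge1$, then $\tau^l(y)=(-1)^{l-1}\varepsilon_{(l)}\lambda^l(y)$ and $l\tau^l(y)=\varepsilon_{(l)}\psi^l(y)$.\\
(c) If $q\ge1$, then $\tau^l(xy)=\tau^l(x)\tau^l(y)$.

{\bf Proof}. By Frobenius' formula, $\sum_\nu S^\nu\otimes s_\nu=\sum_\mu z_\mu^{-1}\varepsilon_\mu\otimes\prod_i\psi^{\mu_i}$. This element lies in a torsion-free ring. It is congruent to $1\otimes\psi^l$ modulo $J$, and to $\varepsilon_{(l)}\otimes(-1)^{l-1}\lambda^l$ modulo decomposable symmetric functions. Also, $\psi^l\equiv(-1)^{l-1}l\lambda^l$ modulo decomposables. This proves (a) and (b). For (c), the product axiom of a $\lambda$-ring gives $\lambda^l(xy)=\psi^l(x)\lambda^l(y)$, and (a) gives $\varepsilon_{(l)}\tau^l(x)=\varepsilon_{(l)}\psi^l(x)$.

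\medskip
{\bf Proposition 1.5}. Let $q\ge0$ and $x\in K_q(X)$.\\
(a) For a regular closed immersion $i:X\ra P$ with conormal sheaf $\cC$, we have
\[\tau^l(i_*x)=i_*(\lambda_{-1}(\cC\otimes\cH)\tau^l(x))\quad{\rm and}\quad\psi^l(i_*x)=i_*(\theta^l(\cC)\psi^l(x))\]
in $K_q(\gS_l,P)$ and in $K_q(P)$, respectively.\\
(b) We have $\psi^l(f_*x)=f_*(\theta^l(T_f^\vee)^{-1}\psi^l(x))$ in $K_q(Y)[l^{-1}]$.

{\bf Proof}. (a) The proof of Theorem 4.1 in \cite{Ko} needs the shuffle conjecture only for the product formula in Corollary 1.4(c). The same proof applies to the ring homomorphism $\psi^l$, because $\psi^l\lambda_{-1}(E)=\theta^l(E)\lambda_{-1}(E)$ for every vector bundle $E$.

(b) By (a), we may assume that $X=\PP^n_Y$. Then $K_q(X)=K_0(X)\cdot f^*K_q(Y)$, and the projection formula reduces us to the classical case $q=0$ (Theorem V.7.6 in \cite{FL}).

\section*{\S 2 A Filtration on External Tensor Powers}

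Let $p$ be a prime, $\zeta$ a primitive $p$-th root of unity, and $\fo:=\ZZ[\zeta]$. Let $g:P\ra Y$ be smooth and projective of relative dimension $e$, and $\Omega:=\Omega_{P/Y}$. We put
\[W:=(P\times_Y\cdots\times_YP)\otimes_\ZZ\fo\qquad(p\mbox{ factors}).\]
The cyclic permutation $\gs$ of the factors has as its fixed point scheme the diagonal $\Delta\cong P\otimes\fo$, and it acts freely on $W\setminus\Delta$. Let $s:S\ra Y$ be the quotient of $W$ by $\gs$, a projective $Y$-scheme. We regard sheaves on $W$ as sheaves on $S$. For $U\subseteq P$ affine open, let $S_U\subseteq S$ be the image of $U^p\otimes\fo$. These open sets cover $S$, since every finite subset of $P$ lies in some $U$.

For $E\in\cP(P)$, let $M=M(E)$ be the bundle $E^{\boxtimes p}$ on $W$, with its action of $\gs$. Let $(F^j\cO_W)_{j\ge0}$ be the smallest descending chain of ideals, and $(F^jM)_{j\ge0}$ the smallest descending chain of submodules, which begin with $\cO_W$ and $M$ and satisfy
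\begin{equation}\label{fil}
F^i\cO_W\cdot F^j\subseteq F^{i+j}\qquad{\rm and}\qquad(\gs-\zeta^j)F^j\subseteq F^{j+1}.
\end{equation}
They are constructed by induction on $j$. Hence they are coherent, functorial in $E$, and compatible with flat base change on $Y$. The ideal $F^1\cO_W$ is that of $\Delta$, so $F^jM=M$ outside $\Delta$. All functors of $E$ in this section are local of degree at most $p$.

We put $\partial_j:=\prod_{0\le i<j}(\gs-\zeta^i)$, so that $\partial_p=0$. Near a point of $\Delta$, choose \'etale coordinates $x_1,\ldots,x_e$ on $P$ over $Y$ and a basis of $E$. Then $M=\cO_W\otimes_\fo L$ with $L=(\fo^r)^{\otimes p}$. Let
\[y_{a,i}:=\partial_i(x_a\otimes1\otimes\cdots\otimes1),\qquad 1\le a\le e,\quad0\le i<p.\]
Since $\partial_i$ is monic of degree $i$ in $\gs$, the $y_{a,i}$ with $i\ge1$ form a regular sequence which generates the ideal of $\Delta$.

\medskip
{\bf Lemma 2.1}. Locally, $F^jM$ is generated by the sets $\prod y_{a,i}^{n_{a,i}}\cdot\partial_\nu L$ with $\nu+\sum i\,n_{a,i}\ge j$.

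{\bf Proof}. These sets lie in $F^jM$. Conversely, the submodules generated by them, together with the analogous ideals, satisfy (\ref{fil}). This follows from the inclusion of $(\gs-1)\cO_W$ in the ideal of $\Delta$, from $(\gs-\zeta^i)\partial_i=\partial_{i+1}$, and from the rule
\begin{equation}\label{leibniz}
(\gs-\zeta^{i+j})(bb')=(\gs-\zeta^i)b\cdot\gs b'+\zeta^ib\cdot(\gs-\zeta^j)b'.
\end{equation}

The module $L$ is a direct sum of trivial modules $\fo$ and of free modules $\fo[\gs]/(\gs^p-1)$. Therefore
\[Q_\nu(E):=\partial_\nu(E^{\otimes p}\otimes\fo)/\partial_{\nu+1}(E^{\otimes p}\otimes\fo),\qquad0\le\nu<p,\]
is a polynomial functor over $\ZZ$. With $\omega:=((\psi^1)^p-\psi^p)/p$, counting orbits gives
\begin{equation}\label{char}
\ch\,Q_0=(p-1)(\psi^p+\omega),\qquad\ch\,Q_\nu=(p-1)\omega\quad(\nu\ge1).
\end{equation}

{\bf Lemma 2.2}. The sheaf $\gr^jM$ on $\Delta$ has a finite filtration, natural in $E$, whose associated graded sheaf is
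\[\bigoplus_{\nu+\sum in_i=j}Q_\nu(E)\otimes\Sym^{n_1}\Omega\otimes\cdots\otimes\Sym^{n_{p-1}}\Omega.\]

{\bf Proof}. By Lemma 2.1, $\gr\,\cO_W$ is locally the polynomial ring over $\cO_\Delta$ in the $y_{a,i}$, $i\ge1$, and $\gr\,M$ is locally $\gr\,\cO_W\otimes\gr\,L$. Let $\fm$ be the ideal of elements of positive degree. The $\fm$-adic filtration of $\gr\,M$ has the associated graded sheaf $\Sym(\fm/\fm^2)\otimes(\gr\,M/\fm\,\gr\,M)$. Restriction to $\Delta$ identifies the degree $\nu$ part of the second factor with $Q_\nu(E)$. The conormal sheaf of $\Delta$ is $\Omega\otimes\partial_1\fo[\gs]$ (Lemma 3.5 in \cite{Ko}), and $F^i\cO_W$ maps onto $\Omega\otimes\partial_i\fo[\gs]$. This identifies the degree $i$ part of $\fm/\fm^2$ with $\Omega\otimes\fo$ for $1\le i<p$.

\medskip
In particular, all $F^jM$ are flat over $Y$. For $j\ge0$, we put
\[A_j(E):=\ker(\gs-\zeta^j:F^jM\ra F^jM).\]
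The following proposition is the key to the case of residue characteristic $p$, where taking eigenvectors is not an exact functor.

\medskip
{\bf Proposition 2.3}. The sheaves $A_j(E)$ are flat over $Y$, and $F^jM$ has a natural filtration with the quotients $A_j(E),A_{j+1}(E),\ldots,A_{j+p-1}(E)$.

{\bf Proof}. For $0\le a\le p$, let $A_j^a$ be the kernel of $\prod_{j\le i<j+a}(\gs-\zeta^i)$ on $F^jM$. Thus $A_j^1=A_j$ and $A_j^p=F^jM$. It suffices to show that $A_j$ is flat and that the maps
\begin{equation}\label{surj}
\gs-\zeta^j:A_j^a\ra A_{j+1}^{a-1},\qquad1\le a\le p,
\end{equation}
whose kernel is $A_j$, are surjective. We check this near each point of $S$.

If $p$ is invertible at the point, then $F^jM$ is the direct sum of its eigensheaves. Those with eigenvalue different from $\zeta^j$ lie in $F^{j+1}M$, and $\gs-\zeta^j$ is bijective on them. Both assertions follow.

For the other points, we use two kinds of model. The first is $\fo$ with trivial action and $F^1=0$. The second, for $t\ge0$, is
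\[R_t:=\fo[\gs]/(\gs^p-1)\qquad{\rm with}\qquad F^jR_t:=\prod_{t\le i<j}(\gs-\zeta^i)\cdot R_t.\]
After tensoring a model with any $\fo$-algebra, the $A_j$ are free and (\ref{surj}) is surjective. For the first model, this is clear. For $R_t$, note that $F^jR_t$ is zero or is the quotient of $\fo[\gs]$ by a monic multiple of $\gs-\zeta^j$, so $A_j$ is free of rank $0$ or $1$. If $j<t$, then (\ref{surj}) maps the generator $(\gs^p-1)/\prod_{j\le i<j+a}(\gs-\zeta^i)$ of its source to the generator of its target. If $j\ge t$, then $\gs-\zeta^j$ maps $F^j$ onto $F^{j+1}$, so (\ref{surj}) is again surjective.

Outside $\Delta$, the map $W\ra S$ is \'etale. There $M$ is, \'etale locally on $S$, a direct sum of copies of $R_t\otimes\cO_S$, where $t$ may be taken as large as we like. This settles these points.

There remain the points of $\Delta$ of residue characteristic $p$. After a flat base change, we may assume that $Y$ is the spectrum of a local ring $R$ and that the point lies on a section of $g$ on which the $x_a$ vanish. We complete $S$ along the image of this section, which is faithfully flat at the point. Then $M$ becomes the filtered module
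\[\prod_{n\ge0}M_n\otimes_{\fo_{(p)}}(R\otimes\fo),\]
where $M_n$ is the part of $\fo_{(p)}[y_{a,i}:0\le i<p]\otimes L$ of polynomial degree $n$, filtered as in Lemma 2.1. Products of flat modules over a noetherian ring are flat. So it is enough to show that $M_n$ is a filtered direct sum of models over the discrete valuation ring $\fo_{(p)}$.

On $\gr\,M_n\otimes\FF_p$, the operator $\gs-1$ induces a map $\delta$ of degree $1$ with $\delta^p=0$. By (\ref{leibniz}), $\delta$ satisfies the Leibniz rule, and $\delta y_{a,i}=y_{a,i+1}$ with $y_{a,p}=0$. Let $N$ be the free $\FF_p[\delta]/(\delta^p)$-module with basis $y_0,\ldots,y_{p-1}$ over $\FF_p$. A tensor product with a free module is free. For $0<i<p$, the module $\bigwedge^iN$ is a direct summand of $N^{\otimes i}$, hence free. So, for $n\ge1$, all terms but the outer two are free in the exact Koszul complex
\[\textstyle0\ra\bigwedge^pN\otimes\Sym^{n-p}N\ra\cdots\ra N\otimes\Sym^{n-1}N\ra\Sym^nN\ra0.\]
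The module $\bigwedge^pN$ is trivial. Each of the $p-1$ dimension shifts replaces a Jordan block of size $a<p$ by one of size $p-a$, and together they preserve the size $1$. By induction, $\Sym^nN$ is free if $p\nmid n$, and it has exactly one non-free block, of size $1$, if $p\mid n$. In the latter case, $\Sym^nN$ is the direct sum of the trivial module $\FF_p\,y_0^n$ and of its part of positive filtration degree, which must therefore be free.

Taking tensor products, we see that $\gr\,M_n\otimes\FF_p$ is the direct sum of a graded free module and of the span of the elements $\prod_ay_{a,0}^{pn_a}\otimes v^{\otimes p}$, where $v$ runs through the basis of $\fo^r$. Lift these elements to the $\gs$-invariant elements $\prod_a(x_a^{\otimes p})^{n_a}\otimes v^{\otimes p}$. Lift each homogeneous free generator, of degree $t$ say, to an element $b\in F^tM_n$. By Nakayama's lemma, these invariant elements and the elements $\prod_{t\le i<t+a}(\gs-\zeta^i)b$, $0\le a<p$, induce a basis of $\gr\,M_n$. They therefore form a filtered basis of $M_n$, and each $b$ generates a copy of $R_t$. This proves Proposition 2.3.

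\medskip
Let $\cR:=\oplus_{j\ge0}F^j\cO_W$, and let $\tilde\gs$ be the automorphism of $\cR$ which is $\zeta^{-j}\gs$ in degree $j$. Its ring of invariants is $A:=\oplus_jA_j(\cO_P)$. By Lemma 2.1 and Noether's finiteness theorem, $A$ is an $\cO_S$-algebra of finite type, and $\cR$ and $A(E):=\oplus_jA_j(E)$ are finite $A$-modules. So we have a projective morphism $\rho:V:=\Proj\,A\ra S$ and a finite surjection $\Proj\,\cR\ra V$. The scheme $\Proj\,\cR$ is a weighted blow-up of $W$ along $\Delta$. We put
\[k:=(p-1)\cdot(p-1)!.\]

{\bf Lemma 2.4}. (a) Each of the $p$ projections $\Proj\,\cR\ra P$ has fibres of dimension at most $(p-1)e$.\\
(b) The open sets $D_+(\xi)$, where $\xi$ is a local section of $A$ of degree $k$, cover $V$. Hence $\cO_V(k)$ is invertible, and $A(E)(j+k)^\sim\cong A(E)(j)^\sim\otimes\cO_V(k)$ for all $j$.

{\bf Proof}. Outside $\Delta$, the map $\Proj\,\cR\ra W$ is an isomorphism. The set of points above $\Delta$ is $\Proj(\gr\,\cO_W)$, since the ideals $F^1\cO_W\cdot\cR$ and $\oplus_jF^{j+1}\cO_W$ of $\cR$ have the same radical. Its fibres over $\Delta$ are weighted projective spaces of dimension $(p-1)e-1$. This proves (a).

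For (b), it suffices to find, for each point of $\Proj\,\cR$, a local section of $A$ which does not vanish there and whose degree divides $k$. Outside $\Delta$, Galois descent provides one of degree $1$. At a point above $\Delta$, some $y_{a,i}$ with $i\ge1$ does not vanish. We fix $a$ and take $i$ maximal. If the residue characteristic is not $p$, we use
\[\prod_{\nu\not\equiv i}(\gs-\zeta^\nu)\,y_{a,i}\in A_i,\]
where $\nu$ runs through the other residues modulo $p$. Its class in $\gr^i\cO_W$ is a unit times $y_{a,i}$. In residue characteristic $p$, we put $t:=(i-1)(p-1)$ and use
\[\prod_{t\le\nu<t+p-1}(\gs-\zeta^\nu)\,(y_{a,i-1}^{p-1})\in A_{i(p-1)}.\]
Modulo $1-\zeta$, its class is $\delta^{p-1}(y_{a,i-1}^{p-1})$. This is the sum of $(p-1)!\,y_{a,i}^{p-1}$ and of terms which contain some $y_{a,\nu}$ with $\nu>i$. So it does not vanish at the point.

\section*{\S 3 The Riemann-Roch Formula for a Prime}

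We first determine the denominators of the polynomials $u_j^l$.

\medskip
{\bf Lemma 3.1}. Let $p$ be a prime. If $p\nmid l$, then $u^l$ has $p$-integral coefficients. If $p\mid l$ and $\pi^{p-1}=p$, then $u^l(\pi z)$ has coefficients in $\ZZ_{(p)}[\pi]$, and
\[u^l(\pi z)\equiv(1+z^{p-1})^{-1}\pmod\pi.\]
In both cases, $p^{\lfloor j/(p-1)\rfloor}u_j^l$ has $p$-integral coefficients.

{\bf Proof}. We have
\[u^l(h)^{-1}=\sum_{j\ge0}\frac1l\binom l{j+1}h^j=\sum_{j\ge0}\frac1{j+1}\binom{l-1}jh^j.\]
Furthermore, $v_p(j+1)\le j/(p-1)$, with equality only for $j=0$ and $j=p-1$. Finally, $\binom{l-1}{p-1}\equiv1\bmod p$ if $p\mid l$. All assertions follow.

\medskip
{\bf Theorem 3.2}. Let $p$ be a prime, $g:P\ra Y$ as in section 2, $y\in\Phi_m\subseteq K_q(P)$, and $b:=\lfloor m/(p-1)\rfloor$. Then the element
\[p^{e+b}\,\psi^p(g_*y)-g_*\Bigl(\bigl(p^b\sum_{j\le m}u_j^p\bigr)(\Omega)\cdot\psi^p(y)\Bigr)\]
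of $K_q(Y)$ is annihilated by $(p-1)^2$.

{\bf Proof}. The element is additive in $y$. So we may assume that $y=[\cE]$, where $\cE$ has support $Z$ with $\dim Z\le m$. Since $1-[\cO(1)]$ is nilpotent in $K_0(P)$, the class $[\cE]$ is an integral combination of classes $[\cE(n)]$ with $n$ as large as we like. We may therefore replace $\cE$ by $\cE(n)$ for $n\gg0$.

Only finitely many bundles $E$ enter the Dold-Puppe constructions below. The sheaf $A_0(\cO(1))$ on $S$ is invertible and pulls back to $\cO(1)^{\boxtimes p}$. So it is relatively ample, and $A_0(E(n))=A_0(E)\otimes A_0(\cO(1))^{\otimes n}$. Hence we may assume that neither these bundles $E$ nor the sheaves $A_0(E)$ have higher direct images on $Y$. We put
\[a_j:=s_*[A_j(\cE)]\in K_q(Y),\qquad a(T):=\sum_{j\ge0}a_jT^j,\qquad\bar a(T):=\sum_{j<p}a_jT^j,\]
as well as $\phi(T):=1+T+\cdots+T^{p-1}$ and $D:=m+(p-1)e$.

\smallskip
{\em Step 1. The first $p$ coefficients.} Let $G(E):=(E^{\otimes p})^\gs$, a polynomial functor with character $\psi^p+\omega$. The K\"unneth isomorphism and the left exactness of $s_*$ give
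\[Rs_*M(E)=(g_*E)^{\otimes p}\otimes\fo\qquad{\rm and}\qquad Rs_*A_0(E)=G(g_*E)\otimes\fo.\]
By Proposition 2.3 for $j=0$ and Lemma 1.1, the elements $a_0+\cdots+a_{p-1}$ and $a_0$ are the values at $g_*y$ of $(p-1)(\psi^1)^p$ and $(p-1)(\psi^p+\omega)$. Hence
\begin{equation}\label{step1}
pa_0-(a_0+\cdots+a_{p-1})=(p-1)^2\,\psi^p(g_*y).
\end{equation}

{\em Step 2. A recursion.} Proposition 2.3, applied to $j$ and $j+1$, shows that $a_j-a_{j+p}=s_*[\gr^jM(\cE)]$. By Lemma 2.2 and (\ref{char}), this means
\begin{equation}\label{step2}
(1-T^p)\,a(T)=\bar a(T)-(p-1)\,T^p\,g_*\bigl(\Xi(T)\,(\psi^p(y)+\phi(T)\omega(y))\bigr),
\end{equation}
where $\Xi(T):=\prod_{i=1}^{p-1}\sum_n[\Sym^n\Omega]\,T^{in}$. This series is the value at $\Omega$ of the symmetric expression
\[\prod_{i=1}^{p-1}\prod_{a=1}^e\bigl(1-T^i-T^ih_a\bigr)^{-1}.\]
By Lemma 1.2, its terms of degree greater than $m$ in the $h_a$ annihilate $\psi^p(y)$ and $\omega(y)$. Since $1-T^i$ divides $1-T^k$, its part of degree $j$ becomes a polynomial in $T$ after multiplication by $(1-T^k)^{(p-1)e+j}$. Let
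\[\Theta(T)\in\ZZ[\gamma^1,\ldots,\gamma^e][T]\]
be the product of $(1-T^k)^D$ with the sum of the parts of degree at most $m$. As $\prod_{i=1}^{p-1}(1-\zeta^i(1+h))=p/u^p(h)$, we have
\begin{equation}\label{theta}
\Theta(\zeta)=(1-\zeta^k)^D\,p^{-e}\sum_{j\le m}u_j^p\quad{\rm in}\quad\QQ(\zeta)[\gamma^1,\ldots,\gamma^e].
\end{equation}

{\em Step 3. The series $(1-T^k)^{D+1}a(T)$ is a polynomial.} The functor $E\mapsto A(E)(j)^\sim$ is local with respect to the open sets $\rho^{-1}(S_U)$. It takes values in $\cF(V)$ by Proposition 2.3. Let $\alpha_j\in K_q(\cF(V))$ be the class of its value at $\cE$. By Lemma 1.1(a), the support of this representative lies in the image of the set of those points of $\Proj\,\cR$ which have one of their $p$ projections in $Z$. By Lemma 2.4(a), this set has dimension at most $D$. Lemma 1.2(a) now gives $(1-[\cO_V(k)])^{D+1}\alpha_j=0$. By Lemma 2.4(b), this reads
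\[\sum_{\nu=0}^{D+1}(-1)^\nu\binom{D+1}\nu\alpha_{j+k\nu}=0.\]
For $j\gg0$, Serre's theorem gives $R\rho_*A(E)(j)^\sim=A_j(E)$ for our finitely many $E$, so $(s\rho)_*\alpha_j=a_j$. This proves the claim.

\smallskip
{\em Step 4. Evaluation at $\zeta$.} We multiply (\ref{step2}) by $(1-T^k)^{D+1}$ and cancel one factor $1-T$. By Step 3, we obtain an identity in $K_q(Y)[T]$ whose left hand side is a multiple of $\phi(T)$. We reduce it modulo $\phi(T)$. As $k$ is prime to $p$, the element $(1-\zeta^k)/(1-\zeta)$ is a unit of $\fo$, and we get
\begin{equation}\label{step4}
(1-\zeta^k)^D\,\bar a(\zeta)=(p-1)\,g_*(\Theta(\zeta)\,\psi^p(y))\quad{\rm in}\quad K_q(Y)\otimes\fo.
\end{equation}
The element $p^{e+b}(1-\zeta^k)^{-D}$ generates the fractional ideal $(1-\zeta)^{(p-1)b-m}$, and $(p-1)b-m\ge-(p-2)$. So it lies in the inverse different $(1-\zeta)^{-(p-2)}$ of $\fo$. Therefore
\[\alpha\mapsto{\rm Tr}_{\QQ(\zeta)/\QQ}\bigl(p^{e+b}(1-\zeta^k)^{-D}\alpha\bigr)\]
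is a homomorphism $\fo\ra\ZZ$, which we may apply to (\ref{step4}). The left hand side becomes $p^{e+b}(pa_0-a_0-\cdots-a_{p-1})$, which is $(p-1)^2p^{e+b}\psi^p(g_*y)$ by (\ref{step1}). By (\ref{theta}), the polynomial $\Theta(\zeta)$ becomes $(p-1)p^b\sum_{j\le m}u_j^p$. This proves Theorem 3.2.

\section*{\S 4 Proof of Theorems A, B and C}

We now pass from a prime to an arbitrary $l$. A direct iteration would multiply the constants. We avoid this by using that the terms of the multiplier with large denominators also lower the dimension of the support.

\medskip
{\bf Proposition 4.1}. Let $g:P\ra Y$ be smooth and projective of relative dimension $e$, and let $y\in\Phi_m\subseteq K_q(P)$. Then
\[c_l\,\psi^l(g_*y)=g_*\Bigl(\bigl(c_l\,l^{-e}\sum_{j\le m}u_j^l\bigr)(\Omega)\cdot\psi^l(y)\Bigr)\quad{\rm in}\quad K_q(Y).\]

{\bf Proof}. It suffices to prove this after localizing at each prime $p$. If $p\nmid l$, it follows from Proposition 1.5(b) and Lemma 1.2. For the remaining primes, put $b(j):=\lfloor j/(p-1)\rfloor$. We show that, for all $l$, all $m$ and all $y\in\Phi_m\otimes\ZZ_{(p)}$,
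\[l^ep^{b(m)}\psi^l(g_*y)=g_*\Bigl(\sum_{j\le m}(p^{b(m)}u_j^l)(\Omega)\cdot\psi^l(y)\Bigr)\quad{\rm in}\quad K_q(Y)_{(p)}.\eqno(*_l)\]
We have just seen this for $p\nmid l$, and $(*_p)$ follows from Theorem 3.2. So it remains to deduce $(*_{ll'})$ from $(*_l)$ and $(*_{l'})$.

By Lemmas 3.1 and 1.2, the element $y_j:=(p^{b(j)}u_j^l)(\Omega)\cdot\psi^l(y)$ lies in $\Phi_{m-j}\otimes\ZZ_{(p)}$. Applying $l'^{\,e}\psi^{l'}$ to $(*_l)$ gives
\[(ll')^ep^{b(m)}\psi^{ll'}(g_*y)=\sum_{j\le m}l'^{\,e}p^{b(m)-b(j)}\psi^{l'}(g_*y_j).\]
Since $b(m)-b(j)\ge b(m-j)$, we may apply $(*_{l'})$ to each summand. The right hand side becomes $g_*(\eta(\Omega)\cdot\psi^{ll'}(y))$, where
\[\eta:=\sum_{i+j\le m}\bigl(p^{b(m)-b(j)}u_i^{l'}\bigr)\cdot\psi^{l'}\bigl(p^{b(j)}u_j^l\bigr)\in\ZZ_{(p)}[\gamma^1,\ldots,\gamma^e]\]
and $\psi^{l'}$ acts on polynomials by $h_a\mapsto(1+h_a)^{l'}-1$. The identity
\[u^{ll'}(h)=u^{l'}(h)\cdot u^l((1+h)^{l'}-1)\]
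shows that $\eta$ agrees with $p^{b(m)}\sum_{j\le m}u_j^{ll'}$ up to terms of degree greater than $m$. These annihilate $\psi^{ll'}(y)$ by Lemma 1.2.

\medskip
{\bf Proof of Theorem B}. Let $\cC$ be the conormal sheaf of $i$. By Lemma 1.2(c), Proposition 4.1 applies to $y=i_*x$. Together with Proposition 1.5(a) and the projection formula, it gives
\[c_l\,\psi^l(f_*x)=f_*\Bigl(\bigl(c_l\,l^{-e}\sum_{j\le m}u_j^l\bigr)(i^*\Omega)\cdot\theta^l(\cC)\cdot\psi^l(x)\Bigr).\]
We have $T_f^\vee=[i^*\Omega]-[\cC]$. So this multiplier and $\vartheta_l$ are integral polynomials in the $\gamma$-classes of $i^*\Omega$ and $\cC$. Up to degree $m$, they agree over $\QQ$, and hence over $\ZZ$, because the sequence $(u^l_j)_j$ is multiplicative. Since $F_\gamma^{m+1}K_0(X)=0$, they define the same element.

\medskip
{\bf Proof of Theorems A and C}. The map $f_*$ commutes with the map $K_q(-)\ra K_q(\gS_l,-)$ and with the action of the character ring. So Theorems A and C(a) follow from Theorem B by Corollary 1.4(a) and (b). By Proposition 1.3 and Frobenius' formula,
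\[n\cdot\tau^l(f_*x)=\sum_\mu\frac n{n_\mu}\,\varepsilon_\mu\prod_ic_{\mu_i}\psi^{\mu_i}(f_*x).\]
Applying Theorem B to each factor gives Theorem C(b).

\medskip
{\bf Remark 4.2}. In the quotient used in Theorem 4.2 of \cite{Ko}, the element $\lambda_{-1}(\cH)$ equals the unit $l$, and $\lambda_{-1}(T_f^\vee\cdot\cH)^{-1}$ equals $\theta^l(T_f^\vee)^{-1}$ (Proposition 3.2 in \cite{Ko}). So $J$ maps to zero, and Theorem A implies that theorem for all $q$. If $l$ is a prime, then $J$ is spanned by permutation modules which are free over $C_l$. In this case, Theorem A gives a formula in $K_q(C_l,Y)/[\cO_Y[C_l]]K_q(C_l,Y)$, without inverting $l$.

\section*{\S 5 The Constant $c_l$}

In this section, we prove Theorem D. Let $p\mid l$ and $b:=\lfloor m/(p-1)\rfloor$. By Lemma 3.1, the coefficient of $h^{(p-1)b}$ in $u^l(h)$ has the $p$-adic valuation $-b$. Up to degree $m$, the polynomial in (a) specializes to $l^{-e}u^l(\gamma^1)$ when $\gamma^i=0$ for $i\ge2$. Together with Lemma 3.1, this proves (a).

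For (b), we may assume that $m\ge1$. Our examples have characteristic $0$. Then $K_0(\gS_l,X)$ is the tensor product of $K_0(X)$ with the character ring, so its quotient by $J$ is $K_0(X)$, and Theorems A and B coincide. We therefore suppose that
\begin{equation}\label{opt}
c'\,\psi^l(f_*x)=f_*(\eta\cdot\psi^l(x))\quad\mbox{for all }x\in K_0(X)
\end{equation}
with some $\eta\in K_0(X)$. We will use that the Grothendieck group $K'_0$ of coherent sheaves is homotopy invariant, and that $K_0'$ of the total space of a family surjects onto $K_0'$ of its generic fibre.

\medskip
{\bf Example 5.1} (The case $e=0$). Let $\varphi$ be the generic form of degree $p$ in $m+1$ variables, defined over the field of rational functions over ${\mathbb C}$ in its coefficients. Let
\[X:=\{\varphi=1\}\subseteq{\mathbb A}^{m+1}\qquad{\rm and}\qquad Y:=\PP^m\setminus\{\varphi=0\}.\]
The projection $f:X\ra Y$ is finite \'etale of degree $p$. The universal family with generic fibre $X$ is an affine bundle over ${\mathbb A}^{m+1}\setminus\{0\}$, so $K_0(X)=\ZZ$. The one with generic fibre $\{\varphi=0\}$ is a vector bundle over $\PP^m$, so $K_0'$ of this hypersurface is generated by the sheaves $\cO(j)$. By the localization sequence,
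\[K_0(Y)=\ZZ[t]/((t-1)^{m+1},\,t^p-1),\qquad t:=[\cO(1)].\]
We have $f_*1=\phi(t)$ and $\psi^l\phi(t)=p$. So (\ref{opt}) gives $c'p=\eta\,\phi(t)$. Mapping $t$ to $\zeta$, we see that $c'p\in(1-\zeta)^{m+1}$. Thus $(p-1)(v_p(c')+1)>m$, which means $v_p(c')\ge b=v_p(c_l)$.

\medskip
{\bf Example 5.2} (The case $e=m$). Let $n>m$ be a power of $p$. Let $X\subseteq\PP^n$ be the intersection of $n-m$ generic hypersurfaces of degree $p$, and let $Y$ be the spectrum of the field generated over ${\mathbb C}$ by their coefficients. The universal family is a vector bundle over $\PP^n$. So the ring $K_0(X)$ is generated by $h:=[\cO(-1)]-1$. We have $h^{m+1}=0$ and $f_*(h^m)=\pm p^{n-m}$. Hence $K_0(X)=\ZZ[h]/(h^{m+1})$, and the pairing $(x,x')\mapsto f_*(xx')$ is non-degenerate over $\QQ$. Moreover, $\psi^l$ is bijective on $K_0(X)\otimes\QQ$. Comparing (\ref{opt}) with Proposition 1.5(b), we obtain
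\[\eta=c'\,\theta^l(\Omega_X)^{-1}=c'\,l^{-m}\,u^l(h)^{n+1}\,u^l((1+h)^p-1)^{m-n}.\]
Substitute $h=\pi z$, where $\pi^{p-1}=p$. Then $(1+h)^p-1$ is divisible by $\pi^2$. By Lemma 3.1 and the choice of $n$, the product of the last two factors is congruent to
\[(1+z^{p-1})^{-n-1}\equiv(1+z^{p-1})^{-1}\pmod{\pi,\ z^{m+1}}.\]
So its coefficient of $h^{(p-1)b}$ has the valuation $-b$. Since $\eta$ is integral, $v_p(c')\ge m\,v_p(l)+b=v_p(c_l)$. This completes the proof of Theorem D.

\end{document}
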